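\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title[On three generators for a Mordell curve]
{On three generators for the elliptic curve
$\boldsymbol{y^2=x^3+a^6+16b^6}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujita and Nara proved that three explicit integral points on the curves
$y^2=x^3+a^6+16b^6$ are independent under certain conditions, and that
any two of them extend to a basis of the Mordell--Weil group.
We give a short proof of this theorem which can be checked by hand.
It uses the duplication formula and an averaging argument, and it shows
that the three points together extend to a basis.
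\end{abstract}

\maketitle

\section{Introduction}

The rational points of an elliptic curve $E$ over $\Q$ form a finitely
generated abelian group $E(\Q)$. When $E$ moves in a family with explicit
points, one may ask whether these points belong to a basis for every member
of the family. Duquesne (\cite{Duq}) answered this question for a family of
curves $y^2=x^3-nx$, and Fujita and Terai (\cite{FT}) extended his result to
infinitely many such families. Fujita and Nara (\cite{FN}) then treated the
following family of Mordell curves.

For positive integers $a,b$ put $m=a^6+16b^6$. The curve
\[
E_{a,b}: y^2=x^3+m
\]
carries the integral points
\[
P_1=(-a^2,4b^3),\quad P_2=(2ab,a^3+4b^3),\quad P_3=(-2ab,a^3-4b^3).
\]
The purpose of this paper is to give a simple proof of the next theorem.

\begin{thm}\label{main}
Suppose that $a,b\geq3$, that $3\mid b$ and that $m$ is square-free.
Then $E_{a,b}(\Q)$ is torsion-free, and $P_1,P_2,P_3$ are independent and
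can be extended to a basis of $E_{a,b}(\Q)$.
\end{thm}

\begin{rem}
This contains the main theorem of \cite{FN} (Theorem 1.1 there), which
assumes in addition that $\gcd(a,b)=1$, $2\nmid ab$ and $9\nmid b$, and
concludes that the rank is at least $3$ and that any two of the points
extend to a basis.
\end{rem}

A few more lines settle all the square-free values of $m$.

\begin{thm}\label{all}
The conclusion of Theorem \ref{main} holds for all positive integers $a,b$
such that $m$ is square-free, with the single exception $(a,b)=(1,1)$.
\end{thm}

In \cite{FN} the canonical heights $\hat h(P_i)$ are estimated through local
heights, which leads to the numerical study of rational functions of degree
up to $128$. A lower bound $\frac1{12}\log m-O(1)$ for non-torsion points is
obtained from periods and a theta series. Siksek's theorem (\cite{Sik}) then
bounds the lattice index of each pair, that is, the index of its span in the
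saturation. Finally the primes $2$ and $3$ are excluded from the index by
descent arguments, and the prime $5$ by a computer search over $a\leq6321$,
$b\leq3982$. We do not know of another proof in the literature.
Voutier and Yabuta (\cite[Theorem 1.2]{VY}) later improved the lower bound to
$\frac13\log m-O(1)$ in our normalization, using local heights and
the numerical study of rational functions of degree $64$.

Our proof depends on none of these results and has two steps. First, for
$x(P)=\alpha/\delta^2$ we replace the na\"{\i}ve height by the integer
$\alpha^3+4m\delta^6$. One identity of degree $4$ controls its behavior under
duplication, and we obtain at the same time
\[
\hat h(P)>\tfrac13\log(m/7)\quad(P\neq O),\qquad
\hat h(P_1)+\hat h(P_2)+\hat h(P_3)<\tfrac13\log(7m^3).
\]
Thus the sum of the three heights is less than four times the least non-zero
height when $m\geq7^5$, which is always the case in Theorem \ref{main}.
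Second, an averaging argument deduces from this one inequality both the
independence and the fact that no prime divides the lattice index.

Several ingredients are well known. The telescoping series is Tate's; for the
form with greatest common divisors used here see \cite{MS}.
Na\"{\i}ve heights weighted by the coefficients of the curve go back at least
to Zimmer (\cite{Zim}). The corrections at $2$ and $3$ which we find agree with
the local heights computed in \cite{FN}, and our lower bound is a new
derivation of an estimate of the kind proved in \cite{VY}.
The averaging argument is the proof by randomized rounding (cf.\ \cite{RT}) of
a classical bound for the covering radius of a lattice. Covering radii were
applied to Mordell--Weil bases in \cite{Sto}, and heights were used to exclude
divisibility by $2$ for another family in \cite{FN2}. Our contribution is
the choice of $\alpha^3+4m\delta^6$, with the identity \eqref{eq:f}, and the
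observation that the resulting bounds suffice for the whole theorem.

The paper is arranged in the following way. Section \ref{sec:pre} fixes the
notation. In Section \ref{sec:height} we estimate the canonical height of an
arbitrary point, and in Section \ref{sec:bounds} we read off the two
inequalities above. Section \ref{sec:indep} contains the averaging argument
and the proof of Theorem \ref{main}. Section \ref{sec:rest}, which is not
needed for Theorem \ref{main}, proves Theorem \ref{all}.

\section{Preliminaries}\label{sec:pre}

Let $n>1$ be a square-free integer and $E$ the curve $y^2=x^3+n$.
We write a point $P\in E(\Q)\setminus\{O\}$ as
\[
P=(\alpha/\delta^2,\beta/\delta^3),\qquad
\alpha,\beta,\delta\in\Z,\quad\delta>0,\quad\gcd(\alpha\beta,\delta)=1,
\]
and put $N=n\delta^6$, so that $\beta^2=\alpha^3+N$. The integers
$\alpha,\beta,N$ are pairwise coprime. Indeed, a prime $p$ dividing two of them
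divides all three, and then $p\nmid\delta$ and $p^2\mid N$ give $p^2\mid n$.
Since $n$ is not a cube, $E(\Q)$ has no point of order $2$. So $2^kP\neq O$ for
all $k\geq0$. For $P=(x,y)$ the duplication formula reads
\begin{equation}\label{eq:dup}
2P=\left(\frac{x(x^3-8n)}{4y^2},\ \frac{y^4+18ny^2-27n^2}{8y^3}\right).
\end{equation}

The na\"{\i}ve and the canonical heights are
\[
h(P)=\log\max\{|\alpha|,\delta^2\},\qquad
\hat h(P)=\lim_{k\to\infty}4^{-k}h(2^kP),
\]
with $\hat h(O)=0$. We use two standard facts (\cite[Chapter VIII]{Sil}, where
$\hat h$ is half of ours): $E(\Q)$ is finitely generated, and
$\hat h(P)=\langle P,P\rangle$ for a real-valued symmetric bilinear form
$\langle\ ,\ \rangle$ on $E(\Q)$. In particular $\hat h$ vanishes at torsion
points.

\section{Estimate of the canonical height}\label{sec:height}

For $P\in E(\Q)\setminus\{O\}$ we define
\[
H(P)=\alpha^3+4N=\beta^2+3N,\qquad
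c(P)=\gcd(\alpha,2)^2\gcd(\beta,3)^{3/2}.
\]

\begin{prop}\label{prop:height}
Every $P\in E(\Q)\setminus\{O\}$ satisfies
\[
0\leq 3\hat h(P)-\log\frac{H(P)}{c(P)}\leq\frac13\log9.
\]
\end{prop}

We need to know how much cancels in \eqref{eq:dup}. This is the content of
the next lemma, whose proof is given in Subsection \ref{sub:cancel}.

\begin{lem}\label{lem:cancel}
Put $g(P)=\gcd(\alpha,2)\gcd(\beta,3)$, and let $\alpha',\beta',\delta'$ be the
integers attached to $2P$. Then
\[
g(P)\,\delta'=2|\beta|\delta,\qquad
\alpha'\equiv\alpha\pmod2,\qquad 3\nmid\beta'.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:height}]
Put $t=\alpha^3/N$. Then $t\geq-1$ and $H(P)=N(t+4)$. By \eqref{eq:dup} and
Lemma \ref{lem:cancel},
\[
g(P)^6H(2P)=\alpha^3(\alpha^3-8N)^3+256N\beta^6=N^4f(t),
\]
where $f(t)=t(t-8)^3+256(t+1)^3=t^4+232t^3+960t^2+256t+256$. Now
\begin{equation}\label{eq:f}
\begin{aligned}
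f(t)&=(t+4)^4+216t^2(t+4)\\
&=9(t+4)^4-8(t+1)(t+4)(t-8)^2.
\end{aligned}
\end{equation}
Hence $z(P):=f(t)/(t+4)^4$ satisfies $1\leq z(P)\leq9$, and
\begin{equation}\label{eq:step}
\log H(2P)-4\log H(P)=\log z(P)-6\log g(P).
\end{equation}

Since $\alpha^3\geq-N$, we have $e^{3h(P)}\leq H(P)\leq(4n+1)e^{3h(P)}$.
Therefore $4^{-k}\log H(2^kP)$ tends to $3\hat h(P)$. We apply
\eqref{eq:step} to $2^kP$, multiply by $4^{-k-1}$ and sum over $k\geq0$.
Lemma \ref{lem:cancel} shows that $g(2^kP)=\gcd(\alpha,2)$ for all $k\geq1$,
and so
\[
6\sum_{k=0}^\infty4^{-k-1}\log g(2^kP)
=2\log\gcd(\alpha,2)+\frac32\log\gcd(\beta,3)=\log c(P).
\]
Thus we obtain
\begin{equation}\label{eq:series}
3\hat h(P)=\log\frac{H(P)}{c(P)}+\sum_{k=0}^\infty4^{-k-1}\log z(2^kP),
\end{equation}
and the last sum lies between $0$ and $\frac13\log9$.
\end{proof}

\subsection{Cancellation in the duplication formula}\label{sub:cancel}

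\begin{proof}[Proof of Lemma \ref{lem:cancel}]
Replacing $P$ by $-P$ if necessary, we assume $\beta>0$.
By \eqref{eq:dup} we have $2P=(A/D^2,B/D^3)$ with
\[
A=\alpha(\alpha^3-8N),\qquad B=\beta^4+18\beta^2N-27N^2,\qquad D=2\beta\delta.
\]
So $(A,B,D)=(d^2\alpha',d^3\beta',d\delta')$ for a positive integer $d$, whose
prime factors are exactly the common prime factors of $A$ and $D$.
Note that
\[
A\equiv\alpha\pmod2,\qquad A\equiv-9\alpha N\pmod\beta,\qquad
A\equiv\alpha^4\pmod\delta.
\]
Since $\alpha,\beta,N$ are pairwise coprime, it follows that $d$ and $g(P)$
have the same prime factors.

If $\alpha$ is odd, then so are $A$ and $\alpha'$. If $\alpha$ is even, then
$4\nmid D$ and $16\mid A$, so that $4\nmid d$ and $\alpha'$ is even.
If $3\nmid\beta$, then $3$ divides neither $B$ nor $\beta'$.
If $3\mid\beta$, then $3\mid d$ and $3^4\nmid B$, so that $9\nmid d$ and
$3\nmid\beta'$. In particular $d=g(P)$.
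\end{proof}

\section{Uniform lower bound and the heights of $P_1,P_2,P_3$}
\label{sec:bounds}

From now on $m=a^6+16b^6$ is square-free, and we take $n=m$, $E=E_{a,b}$.
Then $a$ is odd and $\gcd(a,b)=1$.

\begin{prop}\label{prop:bounds}
\begin{itemize}
\item[{\upshape(1)}] We have $3\hat h(P)>\log(m/7)$ for all
$P\in E(\Q)\setminus\{O\}$. In particular $E(\Q)$ is torsion-free.
\item[{\upshape(2)}] We have $3\sum_{i=1}^3\hat h(P_i)<\log(36m^3)$.
If $3\mid y(P_i)$ for some $i$, then $36$ may be replaced by $7$.
\end{itemize}
\end{prop}

\begin{proof}
(1) We have $H(P)\geq3m$ and $c(P)\leq12\sqrt3<21$, so the inequality follows
from Proposition \ref{prop:height}. Its right-hand side is positive, since
$m\geq17$.

(2) We have
\[
H(P_1)H(P_2)H(P_3)=(4m-a^6)(16m^2-64a^6b^6)<64m^3.
\]
As $x(P_2)$ and $x(P_3)$ are even, $c(P_1)c(P_2)c(P_3)\geq16$. So
Proposition \ref{prop:height} gives the bound with the constant
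$9\cdot64/16=36$. If $3\mid y(P_i)$ for some $i$, then
$c(P_1)c(P_2)c(P_3)\geq48\sqrt3$, and the constant becomes $4\sqrt3<7$.
\end{proof}

\section{Independence and the lattice index of $P_1,P_2,P_3$}
\label{sec:indep}

\begin{prop}\label{prop:basis}
Let $\lambda>0$. Suppose that $\hat h(P)\geq\lambda$ for all
$P\in E(\Q)\setminus\{O\}$ and that
\[
\hat h(P_1)+\hat h(P_2)+\hat h(P_3)<4\lambda.
\]
Then $P_1,P_2,P_3$ are independent and extend to a basis of $E(\Q)$.
\end{prop}

\begin{proof}
We first prove the following claim for every prime $p$.
\begin{quote}
If $P_1,P_2,P_3$ are linearly dependent in $E(\Q)/pE(\Q)$, then
$\sum l_iP_i=O$ for some integers $l_i$, not all zero, with $|l_i|<p$.
\end{quote}
Suppose that $\sum k_iP_i\in pE(\Q)$, where $0\leq k_i<p$ and not all $k_i$ are
zero. Choose $l_1,l_2,l_3$ independently at random, taking $l_i=k_i-p$ with
probability $k_i/p$ and $l_i=k_i$ otherwise. In every outcome of positive
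probability the $l_i$ are not all zero, $|l_i|<p$, and $\sum l_iP_i=pR$ for
some $R\in E(\Q)$. Each $l_i$ has mean $0$ and variance
$k_i(p-k_i)\leq p^2/4$. So the mean of
$\hat h(R)=p^{-2}\sum_{i,j}l_il_j\langle P_i,P_j\rangle$ is at most
$\frac14\sum\hat h(P_i)<\lambda$. Hence $R=O$ in one of these outcomes, and the
claim follows.

Next we note that there is no non-trivial relation $\sum l_iP_i=O$ with
$l_i\in\{0,\pm1\}$. The $x$-coordinates $-a^2,2ab,-2ab$ are distinct because
$a$ is odd, so such a relation would give $x(P_1)=x(P_2\pm P_3)$. But
$x(P_1)<0$, whereas $x(P_2\pm P_3)=s^2-x(P_2)-x(P_3)=s^2\geq0$, where $s$ is the
slope of the line through $P_2$ and $\pm P_3$.

By the claim for $p=2$, the points are therefore independent in
$E(\Q)/2E(\Q)$. Then they are independent over $\Z$, since in a torsion-free
group a non-trivial relation can be divided by the greatest common divisor of
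its coefficients. By the claim again, they are independent in $E(\Q)/pE(\Q)$
for every prime $p$. Hence the finitely generated group
$E(\Q)/(\Z P_1+\Z P_2+\Z P_3)$ is torsion-free, and so it is free. Lifting a
basis of it, we extend $P_1,P_2,P_3$ to a basis of $E(\Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $a\geq3$ is odd and prime to $b$, and $3\mid b$, we have $a\geq5$. So
\[
m\geq5^6+16\cdot3^6=27289>16807=7^5,
\]
which gives $7m^3<(m/7)^4$. Further $y(P_1)=4b^3$ is divisible by $3$.
By Proposition \ref{prop:bounds}, the group $E(\Q)$ is torsion-free and
Proposition \ref{prop:basis} applies with $\lambda=\frac13\log(m/7)$.
\end{proof}

\section{The remaining values of $a$ and $b$}\label{sec:rest}

\begin{proof}[Proof of Theorem \ref{all}]
If $(a,b)=(1,1)$, then $2P_3=(8,23)$ and $P_1=P_2+2P_3$, so this case is indeed
an exception. In the other cases it suffices to find $\lambda$ as in
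Proposition \ref{prop:basis}. Let $P\in E(\Q)\setminus\{O\}$.

Suppose that $3\mid a$. Then $m\equiv7\pmod9$. If $3\mid\beta$, we would have
$\alpha^3\equiv-m\delta^6\equiv2\pmod9$, which is impossible. So $c(P)\leq4$,
and $3\hat h(P)>\log(m/2)$ by Proposition \ref{prop:height}.
Since $m>3^6>36\cdot2^4$, we have $36m^3<(m/2)^4$. By
Proposition \ref{prop:bounds}\,(2) we can take $\lambda=\frac13\log(m/2)$.

Suppose that $3\nmid a$. Then
$y(P_1)y(P_2)y(P_3)\equiv b(1-b^2)\equiv0\pmod3$, so
Proposition \ref{prop:bounds}\,(2) holds with the constant $7$.
In the first line of \eqref{eq:f} both terms are non-negative. The first one
exceeds $144$ if $t\geq-1/2$, and the second one does if $-1\leq t\leq-1/2$.
Keeping the term $k=0$ in \eqref{eq:series}, we find
\[
12\hat h(P)\geq\log\frac{N^4f(t)}{c(P)^4}
>\log\frac{144m^4}{(12\sqrt3)^4}=4\log\frac m6.
\]
The pair $(a,b)=(1,2)$ gives $m=5^2\cdot41$ and does not occur. So $a\geq5$ or
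$b\geq3$, and $m>16\cdot3^6>7\cdot6^4$. Thus $7m^3<(m/6)^4$, and we can take
$\lambda=\frac13\log(m/6)$.
\end{proof}

\end{document}
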